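\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Res}{\operatorname{Res}}

\title[Long wave limits for a periodic Boussinesq model]
{A short proof of the KdV, the Burgers, and the Whitham limit
for a spatially periodic Boussinesq model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider long waves in a Boussinesq equation with spatially periodic
coefficients of arbitrary contrast. Bauer, D\"ull, and Schneider showed that,
depending on their amplitude, such waves are described by the Korteweg--de Vries
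(KdV) equation, the inviscid Burgers equation, or a Whitham system. We give a
shorter proof of their three approximation theorems, with the same regularity
assumptions, time scales, and error bounds. It uses one explicit ansatz for all
three limits and one linear energy inequality, which is applied to the error and
to its time derivative. No symmetry of the coefficients is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Long waves in a periodic medium obey amplitude equations with constant
coefficients, even when the medium is far from homogeneous. The aim of this paper
is a short justification of three such equations for the model
\begin{equation}\label{bou}
\p_t^2u=\p_x(a\,\p_xu)-\p_x^2(b\,\p_x^2u)+\p_x(c\,\p_x(u^2)).
\end{equation}
Here $x\in\R$, $t\ge0$, and $u(x,t)\in\R$. The coefficients $a,b,c$ are smooth
$2\pi$-periodic functions of $x$ with $\min a>0$ and $\min b>0$.

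\subsection{The formal approximations}

With $0<\eps\ll1$ we look for solutions close to
\begin{equation}\label{ansatz}
U(x,t)=\eps^\alpha A(X,T),\qquad X=\eps(x+\gamma t),\qquad T=\eps^{1+\alpha}t .
\end{equation}
For $a=b=c=1$ one finds the KdV equation $2A_T=A_{XXX}-(A^2)_X$ if $\alpha=2$ and
$\gamma=-1$, the inviscid Burgers equation $2A_T=-(A^2)_X$ if $\alpha=1$ and
$\gamma=-1$, and the Whitham system $A_{TT}=(A+A^2)_{XX}$ if $\alpha=\gamma=0$.
In a periodic medium the same three types of equations appear. Their coefficients
are given in Section~\ref{sec2}.

\subsection{Justification by error estimates}

Solutions of amplitude $\eps^\alpha$ have to be controlled for times of order
$\eps^{-1-\alpha}$. For the KdV limit of water waves over a flat bottom this was
done in, for instance, \cite{Cr85,SW00}. Periodic FPU lattices were treated by
normal form transforms in \cite{CCPS12} and by homogenization in \cite{GMWZ14}.
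Linear waves in periodic media are studied over long times in
\cite{DLS14,BG17,DGR23}.

For \eqref{bou} with even coefficients, Bauer, D\"ull, and Schneider \cite{BDS19}
proved that there are solutions with
\begin{equation}\label{goal}
\sup_{0\le t\le T_0/\eps^{1+\alpha}}\|u(\cdot,t)-U(\cdot,t)\|_{H^2}
\le C\eps^{\alpha+1/2},\qquad \alpha=0,1,2 .
\end{equation}
We know of no other proof of this result. Their argument passes through an error
of the smaller size $\eps^{\alpha+3/2}$, which makes the quadratic term in the
error equation harmless. To reach that accuracy they transform \eqref{bou} to
Bloch space, expand the nonlinear interaction kernels, and build a different
higher order approximation for each limit. The symmetry of the coefficients is
used there, and the Burgers limit needs a second amplitude equation. Errors of
size $\eps^{\alpha+3/2}$ and higher order approximations are also the basis of the
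recent work \cite{ST26} on the Gross--Pitaevskii equation.

\subsection{The present approach}

We prove \eqref{goal} in Theorems \ref{thkdv}--\ref{thwhit} without gaining the
additional power of $\eps$. There are two observations.

First, the quadratic term of the error $R$ can be put into the principal part of
the equation. It then affects the energy only through $\p_tR$, so only $\p_tR$
has to be of size $\eps^{\alpha+3/2}$. This comes for free: the medium oscillates
in space but not in time, and so a time derivative of the residual always gains a
factor $\eps$. Hence the residual may be one order larger than in \cite{BDS19}.

Second, at this lower accuracy the two-term ansatz \eqref{Psi} serves for all
three limits. Its first term solves the linear part of the problem exactly. Its
second term comes from a linear cell problem with the amplitude as a parameter.

Several ingredients are borrowed. The simultaneous treatment of the three limits
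and the use of an inverse elliptic operator in the energy are from \cite{BDS19}.
Our energy is a variant of theirs, with different weights and with $u$ in place of
the approximation. Time derivatives of the error are used in
\cite[Appendix~B]{BDS19} to obtain higher regularity, and bounding time
derivatives is a classical device for singular limits \cite{BK82}. Cell problems
are standard in homogenization \cite{BLP78}, and lifting a slowly varying function
with the first Bloch wave is familiar from \cite{COV02,BG17,DGR23}.

\medskip
{\bf Notation.} Constants $C$ do not depend on $\eps$. We write $\|\cdot\|$ for
the norm of $L^2(\R)$, $(\cdot,\cdot)$ for the $L^2$ pairing, and
$\langle\cdot\rangle$ for the mean over a period. Subscripts $x,t,X,T$ denote
total derivatives. For functions of $(x,s)$, the partial derivatives are $\p_1$
and $\p_2$. The Fourier transform is normalized by
$F(x)=\int\widehat F(l)e^{ilx}\,dl$, and $m(D)$ is the Fourier multiplier with
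symbol $m(l)$.

\section{Derivation of the amplitude equations}\label{sec2}

For a number or a function $s$ we put
\[
B_sy=(a+2cs)y-\p_x(b\,\p_xy).
\]
Then \eqref{bou} reads $u_{tt}=\p_x(B_uu_x)$, and its linear part is $u_{tt}=-Lu$
with $L=-\p_xB_0\p_x$. The set
\[
\mathcal I=\{s\in\R:\ a(x)+2c(x)s>0\ \text{ for all }x\}
\]
is an open interval containing $0$.

\subsection{The cell problem}

For $s\in\mathcal I$ the operator $B_s$ is elliptic and positive definite on
periodic functions. Hence $B_s^{-1}1$ is smooth in $(x,s)$ and has positive mean.
Dividing by the mean, we obtain the unique periodic function $\theta(\cdot,s)$ and
number $\bar a(s)>0$ with
\begin{equation}\label{cell}
B_s\theta(\cdot,s)=\bar a(s),\qquad \langle\theta(\cdot,s)\rangle=1 .
\end{equation}
Let $G(\cdot,s)$ be the periodic function of mean zero with $\p_1G=\theta-1$, and
set
\[
h(x,s)=G(x,s)-G(x,0),\qquad
N(s)=\int_0^s(\bar a(s')-\bar a(0))\,ds',\qquad
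\nu=-\langle c\,\theta(\cdot,0)^2\rangle .
\]
Subtracting the equations \eqref{cell} for $s$ and for $0$ gives
\begin{equation}\label{key}
B_0\p_1h(\cdot,s)+2cs\,\theta(\cdot,s)=N'(s).
\end{equation}
We multiply by $\theta(\cdot,0)$ and take the mean. The first term drops out,
because $B_0$ is symmetric and $B_0\theta(\cdot,0)$ is constant. Thus
\begin{equation}\label{Nprime}
N'(s)=2s\,\langle c\,\theta(\cdot,0)\theta(\cdot,s)\rangle=-2\nu s+O(s^2).
\end{equation}

\subsection{Spectral properties}

On periodic functions, the operators $L_l=e^{-ilx}Le^{ilx}$, $l\in\R$, are
self-adjoint and nonnegative. They have compact resolvent and the common domain
$H^4_{\rm per}$, and they depend polynomially on $l$. Since
$\langle\bar yL_0y\rangle=\langle a|y_x|^2+b|y_{xx}|^2\rangle$, the kernel of $L_0$
consists of the constants. By the Kato--Rellich theorem
\cite[Theorem~XII.8]{RS78}, an isolated simple eigenvalue of such a family, and a
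corresponding eigenfunction, continue analytically in $l$.

So there is a $\delta\in(0,1/2)$ such that, for $|l|\le\delta$, the lowest
eigenvalue $\lambda(l)$ of $L_l$ is simple and analytic in $l$, as is its
eigenfunction $w(l,\cdot)$ with $\langle w(l,\cdot)\rangle=1$. By elliptic
regularity $w$ is smooth in $(l,x)$. Complex conjugation shows that
$\lambda(-l)=\lambda(l)$ and $w(-l,x)=\overline{w(l,x)}$.

\begin{lemma}\label{lemspec}
We have $w(l,x)=1+il\,G(x,0)+O(l^2)$ and $\lambda''(0)/2=\bar a(0)$.
\end{lemma}

\begin{proof}
Write $w=1+ilg_1+O(l^2)$, where $\langle g_1\rangle=0$. The flux
\[
q=e^{-ilx}B_0\p_x(e^{ilx}w)=il\,B_0(1+\p_xg_1)+O(l^2)
\]
satisfies $(\p_x+il)q=-\lambda w$. As $\lambda=O(l^2)$, the function
$B_0(1+\p_xg_1)$ is constant. Therefore $1+\p_xg_1=\theta(\cdot,0)$, that is,
$g_1=G(\cdot,0)$. Taking the mean gives
$\lambda=-il\langle q\rangle=\bar a(0)l^2+O(l^3)$.
\end{proof}

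Let $J$ be the Fourier projection onto $|l|\le\delta$. If
$\sigma(l,x)=\sum_n\sigma_n(l)e^{inx}$ is smooth and periodic in $x$, then
\[
\sigma(D,x)F=\int_{-\delta}^{\delta}\sigma(l,x)\widehat F(l)e^{ilx}\,dl
=\sum_{n\in\mathbb Z}e^{inx}\sigma_n(D)JF
\]
defines a bounded operator from $L^2$ to every $H^j$, since $\sup_l|\sigma_n(l)|$
decays rapidly in $n$. The operator $W=w(D,x)$ maps real functions to real
functions. For $F=JF$ it satisfies
\begin{equation}\label{W}
\begin{gathered}
LWF=W\lambda(D)F,\qquad WF=F+G(x,0)F_x+W_2F_{xx},\\
WF=F+\p_xZF,
\end{gathered}
\end{equation}
with operators $W_2$ and $Z$ of the same type. The first identity is the
eigenvalue equation and the second is Lemma~\ref{lemspec}. The third follows from
$\langle w\rangle=1$: the symbol of $Z$ is $\sum_{n\ne0}w_n(l)e^{inx}/(i(n+l))$.

\subsection{The three amplitude equations}

Let $c_0$ be either square root of $\lambda''(0)/2$ and let
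$\mu=\lambda''''(0)/24$, so that $\lambda(l)=c_0^2l^2+\mu l^4+O(l^6)$. We shall see
that long waves of \eqref{bou} are governed by the constant coefficient equation
$U_{tt}+\lambda(D)U=\p_x^2N(U)$. With the ansatz \eqref{ansatz} it reduces to the
KdV equation, the inviscid Burgers equation, and the Whitham system:
\begin{align}
2c_0A_T+\mu A_{XXX}+\nu(A^2)_X&=0 &&(\alpha=2,\ \gamma=c_0),\label{kdv}\\
2c_0A_T+\nu(A^2)_X&=0 &&(\alpha=1,\ \gamma=c_0),\label{burg}\\
A_{TT}-\p_X^2\bigl(c_0^2A+N(A)\bigr)&=0 &&(\alpha=0,\ \gamma=0).\label{whit}
\end{align}

\begin{remark}\label{remeq}
These are the equations derived in \cite[Section~3]{BDS19}, where $\lambda$, $c_0$,
and $\nu$ are called $\lambda_1$, $c$, and $\nu_2$. The nonlinearity of the Whitham
system is defined there implicitly, by eliminating the modes that do not belong to
$\lambda$. If these modes are written as $\eps h(x,A)A_X$, then to leading order
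the equation solved there is the $x$-derivative of \eqref{key}, and the
projection onto the remaining mode gives \eqref{Nprime}.
\end{remark}

\section{Estimates for the residual}\label{sec3}

From now on $A$ is a solution of \eqref{kdv} in $C([0,T_0],H^6)$, or of
\eqref{burg} or \eqref{whit} in $C([0,T_0],H^4)$. In the Whitham case $A$ takes its
values in $\mathcal I$. The equations imply
\begin{equation}\label{reg}
A\in C^1(H^3)\cap C^2(L^2)\quad\text{if }\alpha=2,\qquad
A\in C^2(H^2)\quad\text{if }\alpha=0,1 .
\end{equation}
Let $U$ be given by \eqref{ansatz} on $I=[0,T_0/\eps^{1+\alpha}]$, and let $V=JU$.
Since $A$ decays at infinity uniformly in $T$, we can fix $d>0$ and a compact
interval $\mathcal K\subset\mathcal I$ which, for all small $\eps$, contains every
number within distance $d$ of a value of $U$. Our approximation is
\begin{equation}\label{Psi}
\Psi=WV+h(x,V)V_x .
\end{equation}

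We use an order symbol that includes one time derivative. For $p\in\{2,\infty\}$
we write $F=\mathcal O_p(\eps^k)$ if $F\in C^1(I,L^p)$ and
\[
\sup_{t\in I}\bigl(\|F\|_{L^p}+\eps^{-1}\|F_t\|_{L^p}\bigr)\le C\eps^{k-1/p}.
\]
Bounded operators on $L^2$ that are independent of $t$ and $\eps$ preserve
$\Ot(\eps^k)$, and $\Oi(\eps^j)\,\mathcal O_p(\eps^k)=\mathcal O_p(\eps^{j+k})$.
From $\|F\|_{L^\infty}^2\le\|F\|\,\|F_x\|$ we get
\begin{equation}\label{sob}
F=\Ot(\eps^k),\quad F_x=\Ot(\eps^{k+1})\quad\Longrightarrow\quad F=\Oi(\eps^k).
\end{equation}
Finally, let $\Phi\in C([0,T_0],H^1)\cap C^1([0,T_0],H^{-\alpha})$. Then
\begin{equation}\label{slow}
J[\Phi(X,T)]=\Ot(1),
\end{equation}
and $J$ may be omitted if $\Phi\in C^1([0,T_0],L^2)$. Indeed,
$\p_t=\eps(\gamma\p_X+\eps^\alpha\p_T)$, and $J$ cuts $\Phi$ off at the wave number
$\delta/\eps$, so the factor $\eps^\alpha$ pays for $\alpha$ derivatives.

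\begin{lemma}\label{lemsize}
We have
\begin{gather*}
\p_x^jU=\Ot(\eps^{\alpha+j})\quad(j\le2),\qquad
\p_x^jV=\Ot(\eps^{\alpha+j})\quad(j\le\alpha+2),\\
\p_x^jV_t=\Ot(\eps^{\alpha+1+j})\quad(j\le1).
\end{gather*}
Moreover, $\p_x^j(U-V)=\Ot(\eps^{\alpha+2})$ for $j\le2$, and
$\p_x^jV=\Ot(\eps^{\alpha+2})$ for all $j\ge2$. Finally, $U,V=\Oi(\eps^\alpha)$ and
$U_x,\,\p_x^jV=\Oi(\eps^{\alpha+1})$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By \eqref{reg}, we may apply \eqref{slow} to $\p_X^jA$ for $j\le\alpha+2$, without
$J$ if $j\le2$, and also to $A_T$ and $A_{XT}$. This gives the displayed bounds.
The next two follow from $\|(1-J)F\|_{H^2}\le C\|F_{xx}\|$ and from the boundedness
of $\p_xJ$. The last ones follow from \eqref{sob}.
\end{proof}

In particular, $V$ takes its values in $\mathcal K$ for small $\eps$. So $\Psi$ is
well defined, and $\Psi\in C^2(I,H^j)$ for all $j$. Any smooth function of
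$(x,U,V)$ that is periodic in $x$ is $\Oi(1)$, and it is $\Oi(\eps^\alpha)$ if it
vanishes for $U=V=0$.

The next lemma concerns only constant coefficient equations. It is the last place
where the three limits differ.

\begin{lemma}\label{lemeff}
We have $V_{tt}+\lambda(D)V=F_x$, where $F=JF$ and
\[
F=N'(V)V_x+\Ot(\eps^{2\alpha+2}),\qquad F_x=\Ot(\eps^{2\alpha+2}).
\]
\end{lemma}

\begin{proof}
Put $\mu_2=\mu$ and $\mu_0=\mu_1=0$. We claim that
\begin{equation}\label{claim}
U_{tt}-c_0^2U_{xx}+\mu_\alpha\p_x^4U=\p_x(\p_xN(U)+r),\qquad
Jr=\Ot(\eps^{2\alpha+2}).
\end{equation}
For $\alpha=0$ this is \eqref{whit}, with $r=0$. For $\alpha=1,2$ the amplitude
equation says $A_T=Q_X$ with $2c_0Q=-\mu_\alpha A_{XX}-\nu A^2$. Hence
\[
U_{tt}=c_0^2U_{xx}+2c_0\eps^{2+2\alpha}Q_{XX}+\eps^{2+3\alpha}Q_{XT},
\]
which is the identity in \eqref{claim} with
$r=\eps^{1+3\alpha}Q_T-(N'(U)+2\nu U)U_x$. By \eqref{reg} we can apply
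\eqref{slow} to $Q_T$. Together with \eqref{Nprime} this gives
$Jr=\Ot(\eps^{1+3\alpha})$, and $1+3\alpha\ge2\alpha+2$ proves the claim.

In each case $\lambda(l)-c_0^2l^2-\mu_\alpha l^4=(il)^{\alpha+3}m(l)$ with $m$
bounded on $[-\delta,\delta]$. Applying $J$ to \eqref{claim}, we obtain the
asserted equation with
\[
F=J\p_xN(U)+\widetilde r,\qquad
\widetilde r=Jr+m(D)\p_x^{\alpha+2}V=\Ot(\eps^{2\alpha+2}).
\]
Now $\p_x^2N(U)=N''(U)U_x^2+N'(U)U_{xx}=\Ot(\eps^{2\alpha+2})$, as $N'(0)=0$. Since
$\widetilde r=J\widetilde r$, this bounds $F_x$. It also shows that
$(1-J)\p_xN(U)=\Ot(\eps^{2\alpha+2})$. It remains to note that
\[
\p_xN(U)-N'(V)V_x=(N'(U)-N'(V))U_x+N'(V)(U-V)_x=\Ot(\eps^{2\alpha+2}).\qedhere
\]
\end{proof}

We can now estimate the residual $\Res(\Psi)=-\Psi_{tt}+\p_x(B_\Psi\Psi_x)$.

\begin{lemma}\label{lemres}
We have $\Psi=\Oi(\eps^\alpha)$, $\Psi_x=\Oi(\eps^{\alpha+1})$, and
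$\sup_I\|\Psi-U\|_{H^2}\le C\eps^{\alpha+1/2}$. Moreover,
\[
\Res(\Psi)=f_t+g_x\qquad\text{with}\qquad f,g=\Ot(\eps^{2\alpha+2}),
\]
and $f\in C^1(I,H^j)$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{W} we have $\Psi=V+G(x,V)V_x+Y$ with $Y=W_2V_{xx}$. All $x$-derivatives
of $Y$, including $Y$ itself, are $\Ot(\eps^{\alpha+2})$, and hence
$\Oi(\eps^{\alpha+1})$ by \eqref{sob}. The first three assertions now follow from
Lemma~\ref{lemsize}. Since $1+\p_1G=\theta$, we also get
\[
\Psi=V+\Oi(\eps^{\alpha+1}),\qquad \Psi_x=\theta(x,V)V_x+\Ot(\eps^{\alpha+2}),
\]
and so
\begin{equation}\label{one}
2c\Psi\Psi_x=2cV\theta(x,V)V_x+\Ot(\eps^{2\alpha+2}).
\end{equation}
By \eqref{W} and Lemma~\ref{lemeff}, $(\p_t^2+L)WV=WF_x=\p_x(F+ZF_x)$. Therefore
$\Res(\Psi)=f_t+g_x$ with
\[
f=-\p_t\bigl(h(x,V)V_x\bigr),\qquad
g=B_0\p_x\bigl(h(x,V)V_x\bigr)+2c\Psi\Psi_x-F-ZF_x .
\]
As $h(x,0)=0$, we have
$f=-\p_2h(x,V)V_tV_x-h(x,V)V_{xt}=\Ot(\eps^{2\alpha+2})$.

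Next we expand the first term of $g$ by the chain rule. If no derivative falls on
$V$ or $V_x$, we get $(B_0\p_1h)(x,V)V_x$. Every other term either contains two
factors $\p_x^jV$ with $j\ge1$, or is the product of one factor $\p_x^jV$ with
$j\ge2$ and a smooth function of $(x,V)$ that vanishes at $V=0$. Both kinds are
$\Ot(\eps^{2\alpha+2})$. With \eqref{one} and Lemma~\ref{lemeff} we arrive at
\[
g=\bigl[(B_0\p_1h)(x,V)+2cV\theta(x,V)-N'(V)\bigr]V_x+\Ot(\eps^{2\alpha+2}).
\]
The bracket vanishes by \eqref{key}.
\end{proof}

\section{The error estimates}\label{sec4}

We can now state and prove the approximation theorems.

\begin{theorem}\label{thkdv}
For every solution $A\in C([0,T_0],H^6)$ of the KdV equation \eqref{kdv} there are
$\eps_0,C>0$ such that, for $0<\eps<\eps_0$, equation \eqref{bou} has a solution
$u\in C([0,T_0/\eps^3],H^2)$ with
\[
\sup_{t\in[0,T_0/\eps^3]}
\|u(\cdot,t)-\eps^2A(\eps(\cdot+c_0t),\eps^3t)\|_{H^2}\le C\eps^{5/2}.
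\]
\end{theorem}

\begin{theorem}\label{thburg}
For every solution $A\in C([0,T_0],H^4)$ of the inviscid Burgers equation
\eqref{burg} there are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, equation
\eqref{bou} has a solution $u\in C([0,T_0/\eps^2],H^2)$ with
\[
\sup_{t\in[0,T_0/\eps^2]}
\|u(\cdot,t)-\eps A(\eps(\cdot+c_0t),\eps^2t)\|_{H^2}\le C\eps^{3/2}.
\]
\end{theorem}

\begin{theorem}\label{thwhit}
For every solution $A\in C([0,T_0],H^4)$ of the Whitham system \eqref{whit} with
values in $\mathcal I$ there are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$,
equation \eqref{bou} has a solution $u\in C([0,T_0/\eps],H^2)$ with
\[
\sup_{t\in[0,T_0/\eps]}\|u(\cdot,t)-A(\eps\,\cdot,\eps t)\|_{H^2}\le C\eps^{1/2}.
\]
\end{theorem}

\begin{remark}
These are Theorems 5.1--5.3 of \cite{BDS19}, without the assumption that $a,b,c$
are even. The smallness of $\|A\|_{H^4}$ required in the third of them implies
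that $A$ has values in $\mathcal I$. We refer to the arXiv version and have
corrected its misprints in accordance with its own derivation and proof. The wave
speed is the effective one and not $1$. The amplitude equations are those derived
for the periodic medium, with the sign in \eqref{whit} as in its Fourier form
there. The time interval is $[0,T_0/\eps^{1+\alpha}]$ in each case.
\end{remark}

The proof rests on a linear inequality. If $u$ takes its values in $\mathcal K$,
then $B_u:H^1\to H^{-1}$ is symmetric, bounded, and coercive, with constants
independent of $u$. Hence it is invertible, and
\[
e(y,z)=\|y\|^2+(B_u^{-1}z,z)
\]
is uniformly equivalent to $\|y\|^2+\|z\|_{H^{-1}}^2$. We shall also use that
\begin{equation}\label{mult}
\|u_t\,\zeta\|\le C\|u_t\|_{L^2+L^\infty}\|\zeta\|_{H^1}.
\end{equation}

\begin{lemma}\label{lemen}
On some time interval let $u\in C^1(H^1)$ have values in $\mathcal K$, and let
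$y\in C(H^2)\cap C^1(L^2)$ and $z\in C^1(H^{-1})$ solve
\[
y_t=z_x+r_1,\qquad z_t=B_uy_x+r_2,
\]
with $r_1,r_2\in C(L^2)$. Then $e=e(y,z)$ satisfies
\[
\frac{de}{dt}\le C(\|r_1\|+\|r_2\|)\,e^{1/2}+C\|u_t\|_{L^2+L^\infty}\,e .
\]
\end{lemma}

\begin{proof}
Put $\zeta=B_u^{-1}z$, so that $\|\zeta\|_{H^1}\le Ce^{1/2}$. Since
$\p_tB_u^{-1}=-B_u^{-1}(2cu_t)B_u^{-1}$, we have
\[
\frac12\frac{de}{dt}=(y,z_x)+(z,y_x)+(y,r_1)+(\zeta,r_2)-(cu_t\zeta,\zeta).
\]
The first two terms cancel, and \eqref{mult} bounds the last one.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thkdv}--\ref{thwhit}]
Take $\Psi$, $f$, $g$ from Lemma~\ref{lemres}. Let
$u\in C(H^4)\cap C^1(H^2)\cap C^2(L^2)$ be the maximal solution of \eqref{bou} with
$u(0)=\Psi(0)$ and $u_t(0)=\Psi_t(0)+f(0)$, see Appendix~\ref{appA}. The error
$R=u-\Psi$ satisfies
\[
R_{tt}=\p_x(B_uR_x+k)+f_t,\qquad k=2c\Psi_xR+g .
\]
With $S(t)=\int_0^t(B_uR_x+k)\,dt'$ this becomes the first line of
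\begin{equation}\label{sys}
\begin{aligned}
R_t&=S_x+f, & S_t&=B_uR_x+k,\\
\p_tR_t&=\p_xS_t+f_t,\qquad & \p_tS_t&=B_u\p_xR_t+(k_t+2cu_tR_x),
\end{aligned}
\end{equation}
and the second line is its time derivative. Both pairs $(R,S)$ and $(R_t,S_t)$ have
the regularity required in Lemma~\ref{lemen}. We define
\[
E=1+\eps^{-2\alpha-1}e(R,S)+\eps^{-2\alpha-3}e(R_t,S_t),\qquad
\eta=\eps^{\alpha+1/2}E^{1/2}.
\]
At $t=0$ we have $R=S=0$, $R_t=f$, and $S_t=g$, so $E(0)\le C$. Let $t_*$ be the
supremum of all $t_1\in I$ such that, on $[0,t_1]$, the solution exists and
\begin{equation}\label{boot}
\|u-U\|_{L^\infty}\le d,\qquad \eps E\le1 .
\end{equation}
For small $\eps$ we have $t_*>0$.

On $[0,t_*)$ the values of $u$ lie in $\mathcal K$, and $\eta\le\eps^\alpha$. By the
definition of $E$,
\[
\|R\|\le\eta,\qquad \|R_t\|+\|S_t\|_{H^{-1}}\le C\eps\eta .
\]
Lemma~\ref{lemres} and $\eps^{\alpha+1/2}\le\eta$ then give
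\[
\|f\|+\|k\|\le C\eps^{1+\alpha}\eta,\qquad
\|f_t\|+\|k_t\|\le C\eps^{2+\alpha}\eta,
\]
as well as
\[
\|u_t\|_{L^2+L^\infty}\le\|\Psi_t\|_{L^\infty}+\|R_t\|\le C\eps^{1+\alpha}.
\]
The spatial derivatives of $R$ are recovered from the equation:
\begin{equation}\label{Rx}
\|R_x\|_{H^1}=\|B_u^{-1}(S_t-k)\|_{H^1}\le C\eps\eta .
\end{equation}
Thus $\|u_tR_x\|\le C\eps^{2+\alpha}\eta$ by \eqref{mult}. Applying
Lemma~\ref{lemen} to each line of \eqref{sys}, we find
\[
\frac{d}{dt}e(R,S)\le C\eps^{1+\alpha}\eta^2,\qquad
\frac{d}{dt}e(R_t,S_t)\le C\eps^{3+\alpha}\eta^2,
\]
that is, $dE/dt\le C\eps^{1+\alpha}E$. Gronwall's inequality gives
$E\le E(0)\exp(CT_0)\le C$ on $[0,t_*)$. By \eqref{Rx} and Lemma~\ref{lemres},
\[
\|u-U\|_{H^2}\le\|R\|_{H^2}+\|\Psi-U\|_{H^2}\le C\eps^{\alpha+1/2}
\qquad\text{on }[0,t_*).
\]
In particular $u$ is bounded, so it continues beyond $t_*$. For small $\eps$ both
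inequalities in \eqref{boot} are strict at $t_*$. Hence
$t_*=T_0/\eps^{1+\alpha}$, and \eqref{goal} follows.
\end{proof}

\section{Discussion}

In an energy with equal weights, the quadratic term produces a growth rate of the
size of the whole error. With an error of size $\eps^{\alpha+1/2}$ this exceeds the
admissible rate $\eps^{1+\alpha}$. In Lemma~\ref{lemen} the error enters the growth
rate only through $\|R_t\|$, which is of size $\eps^{\alpha+3/2}$.

The order gained in this way is the reason why Section~\ref{sec3} is short. The
terms that \cite{BDS19} removes by symmetry, by further correctors, or by a second
amplitude equation can simply be left in $f$ and $g$. The only cancellation needed
in the nonlinearity is \eqref{key}, so neither the Bloch transform of \eqref{bou}
nor its interaction kernels appear.

The argument of \cite{BDS19} also bounds the distance between $u$ and their higher
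order approximation by $C\eps^{\alpha+3/2}$ in $H^2$. This intermediate estimate is
not part of their theorems. We obtain that order for $\|R_x\|_{H^1}$ and $\|R_t\|$,
but not for $\|R\|$. We have not considered the extension to higher Sobolev norms
in \cite[Appendix~B]{BDS19}.

\appendix

\section{Local existence}\label{appA}

We recall the standard argument. The operator $1+L$ is positive and self-adjoint
on $L^2(\R)$, with domain $H^4$ and form domain $H^2$. Hence $u_{tt}+(1+L)u=0$
defines a strongly continuous group on $H^4\times H^2$, which is unitary for an
equivalent norm. Equation \eqref{bou} reads
\[
u_{tt}+(1+L)u=u+\p_x(c\,\p_x(u^2)).
\]
The right-hand side is a locally Lipschitz map from $H^4$ to $H^2$. By the product
estimate $\|u^2\|_{H^4}\le C\|u\|_{L^\infty}\|u\|_{H^4}$, its norm is at most
$C(1+\|u\|_{L^\infty})\|u\|_{H^4}$. For data in $H^4\times H^2$, the contraction
principle applied to Duhamel's formula gives a unique maximal solution
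$u\in C(H^4)\cap C^1(H^2)$, and the equation gives $u\in C^2(L^2)$. By Gronwall's
inequality the solution continues as long as $\|u\|_{L^\infty}$ stays bounded.

\end{document}
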